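\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\def\BZ{\mathbb{Z}}\def\BQ{\mathbb{Q}}\def\BR{\mathbb{R}}\def\BF{\mathbb{F}}
\def\CA{\mathcal{A}}\def\CB{\mathcal{B}}\def\CC{\mathcal{C}}\def\DD{\mathcal{D}}
\def\CH{\mathcal{H}}\def\CM{\mathcal{M}}\def\CT{\mathcal{T}}
\def\fgl{\mathfrak{gl}}\def\oq{\overline{q}}\def\bc{\bar{c}}
\def\ph{\varphi}\def\e{\varepsilon}
\def\sym{\mathrm{Sym}}\def\diag{\mathrm{diag}}\def\Id{\mathrm{Id}}\def\ad{\mathrm{ad}}
\def\UU{U_{q,\oq}(\ddot{\fgl}_n)}
\def\lb{[\![}\def\rb{]\!]}

\begin{document}

\title{Commutators of PBW generators of $\UU$}
\author{Claude}
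\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\c{t} presented the quantum toroidal algebra of $\fgl_n$ by commutation relations between root generators whose degrees span an empty lattice triangle. We remove this restriction, and give a formula for the commutator of any two PBW generators of different slopes. We also show that, for every $n>1$, the relations between primitive vectors which are opposite or have determinant 1 already present the algebra, and that finitely many of them suffice.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n>1$. The quantum toroidal algebra $\UU$ is an ordered tensor product of slope subalgebras $\CB_\mu$, $\mu\in\BQ\sqcup\infty$, each of which is a tensor power of a quantum affine algebra (\cite{Tor}). Every root generator of $\CB_\mu$ comes with a vector of slope $\mu$ in $\Lambda=\BZ^2$. In \cite[Theorem 1.1]{PBW}, Negu\c{t} computed the commutator of two root generators whose vectors $u,v$ satisfy:
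\begin{equation}\label{eqn:conditions}
|\det(u,v)|=\gcd(v)\qquad\text{or}\qquad|\det(u,v)|=\gcd(u+v)
\end{equation}
(the second generator being imaginary in the first case). He proved that these relations, together with all the relations inside the $\CB_\mu$, present $\UU$. We strengthen this theorem in two ways: we find the commutation relations for all non-parallel $u,v$, and we show that almost none of them is needed for a presentation.

Call $\theta\in\BR$ a \underline{direction} if the ray of argument $\theta$ contains a non-zero vector of $\Lambda$. We will use the following objects, where all matrices are indexed by $\Lambda$:
\begin{itemize}[leftmargin=*]
\item the half $\CH_\theta$ of a slope subalgebra which lies along this ray
\item the matrix $L_\theta$ with 1's on the diagonal, whose $(p,p+u)$ entry, for any $u$ on the ray, is the PBW generator of $\CH_\theta$ attached to the segment from $p$ to $p+u$
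\item the product $L_I=\prod_{\theta\in I}L_\theta$ in increasing order, for any interval $I$ of length $<\pi$
\item the vector representation $\rho$, whose matrices have scalar entries.
\end{itemize}

\begin{theorem}\label{thm:intro 1}
Let $\theta<\theta'<\theta+\pi$ be arbitrary directions. Consider any PBW generator $x=(L_\theta)_{p,p+u}$ and any simple or imaginary root generator $y\in\CH_{\theta'}$, with vector $v$ and Cartan weights $\psi_ry=q^{\e_r}y\psi_r$. Then:
\begin{equation}\label{eqn:intro}
\boxed{q^{\e_p}yx-q^{\e_{p+u}}xy=\sum_{r\in\Lambda}\big(L_{[\theta,\theta')}\big)_{p,r+v}\cdot\rho(y)_{r+v,r}\cdot\big(L_{(\theta,\theta')}^{-1}\big)_{r,p+u}}
\end{equation}
\end{theorem}

The full statement is Theorem \ref{thm:1}. It also covers $\theta'<\theta$, and allows $y$ to be any element of $\CH_{\theta'}$, in particular any PBW generator. Both central elements are arbitrary. The sum in \eqref{eqn:intro} runs over the lattice points of a parallelogram, and its outer factors are sums over convex and concave paths, respectively:
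\begin{center}
\begin{picture}(120,80)(0,-12)
\multiput(0,0)(20,0){7}{\circle*{2}}\multiput(0,20)(20,0){7}{\circle*{2}}
\multiput(0,40)(20,0){7}{\circle*{2}}\multiput(0,60)(20,0){7}{\circle*{2}}
\put(0,0){\vector(1,0){80}}\put(0,0){\vector(2,3){40}}
\put(80,0){\line(2,3){40}}\put(40,60){\line(1,0){80}}
\thicklines
\put(0,0){\line(1,0){20}}\put(20,0){\line(2,1){40}}
\put(60,20){\line(1,1){20}}\put(80,40){\line(2,1){40}}\put(60,20){\circle*{5}}
\put(48,-9){$u$}\put(9,29){$v$}
\end{picture}
\end{center}
These factors are evaluated in closed form in Lemma \ref{lem:wedge}. Under \eqref{eqn:conditions}, only points on the diagonal contribute, and \eqref{eqn:intro} takes the shape of the relations of \cite{PBW}.

Our second result concerns the PBW generators $x_p^v$ with $v$ primitive. There are $n$ of these for each $v$.

\begin{theorem}\label{thm:intro 2}
The algebra $\UU$ is generated by the $x_p^v$ and the finite Cartan elements, subject only to the Cartan relations \eqref{eqn:r1} and to:
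\begin{itemize}[leftmargin=*]
\item the four-term relations \eqref{eqn:r2} between $x^u_p$ and $x^v_r$, for $\det(u,v)=1$
\item the relations \eqref{eqn:r3} between generators with opposite vectors.
\end{itemize}
This remains true if one only keeps the vectors in a sufficiently large finite box.
\end{theorem}

Thus one may discard from the presentation of \cite{PBW} all generators with non-primitive vectors, all relations with $|\det(u,v)|>1$, and all the Serre and Heisenberg relations of the slope subalgebras. What remains is visibly invariant under a congruence subgroup (Corollary \ref{cor:symmetry}). The analogous statement fails for the elliptic Hall algebra of \cite{BS,S}, which is the case $n=1$ (Remark \ref{rem:n=1}).

We do not rewrite the right-hand side of \eqref{eqn:intro} in the PBW basis. Also, when two imaginary root generators both have non-primitive vectors, their commutator follows from \eqref{eqn:intro} only after one of them is expressed through PBW generators.

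The proof of Theorem \ref{thm:intro 1} rests on a known idea, that of twisting a coproduct by part of a factorized $R$--matrix. It appears in \cite{KT,EKP,OS}, and the closest work is \cite{New}, which constructs coproducts of every slope on general quantum loop algebras with trivial loop central element. We need the central element, but only in the vector representation, and we prove this version directly. Lemma \ref{lem:wedge} is a shuffle algebra form of the convex path expansions of \cite{GMW,KSS}, and the shape of \eqref{eqn:intro} was suggested by the resolution of crossings in the skein algebra of the torus (\cite{MS}). Finite presentations of Drinfeld type, and automorphisms which rotate the grading, go back to Miki (\cite{M}, see also \cite{La}). The new point in Theorem \ref{thm:intro 2} is that the unimodular PBW relations suffice. One step of its proof follows the pattern of Levendorskii's argument for Yangians (\cite{Le}).

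The paper is organized as follows:
\begin{itemize}[leftmargin=*]
\item in Section \ref{sec:shuffle}, we collect the known facts that will be used
\item in Section \ref{sec:1}, we prove Theorem \ref{thm:intro 1}
\item in Section \ref{sec:2}, we prove Theorem \ref{thm:intro 2}
\item in Section \ref{sec:index}, we list our notations.
\end{itemize}

\section{The Shuffle Algebra}\label{sec:shuffle}

We identify $\UU$ with the double shuffle algebra $\CA$ of \cite{Tor}, in the conventions of \cite[Section 3]{PBW}. The facts about $\CA$ quoted in this Section come from these two references. We will not use the main theorem of \cite{PBW}.
\begin{itemize}[leftmargin=*]
\item In Subsections \ref{sub:zeta} and \ref{sub:currents}, we recall the algebra structure
\item In Subsection \ref{sub:slopes}, we recall the coproduct and define $\CH_\theta$
\item In Subsection \ref{sub:vector}, we recall the vector representation
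\end{itemize}

\subsection{}\label{sub:zeta}
The ground field is $\BF=\BQ(q,\tau)$, and we write:
$$
\tau=\oq^{\frac1n},\qquad t=\tau^2,\qquad\alpha=q-q^{-1},\qquad\omega(x)=\frac{qx-q^{-1}}{x-1}
$$
The symbol $\delta_a^b$ is 1 if $a\equiv b$ mod $n$, and 0 otherwise. Variables carry integer colors, and a variable $w$ of color $b$ is identified with the variable $w^{(a)}=t^{b-a}w$ of color $a$ whenever $a\equiv b$. For $z,w$ of colors $a,b$ and a parameter $\xi$, let:
$$
\zeta\Big(\frac zw\Big)=\omega\Big(\frac z{w^{(a)}}\Big)^{\delta_a^b}\omega\Big(\frac z{w^{(a+1)}}\Big)^{-\delta_{a+1}^b},\qquad
\gamma_a(\xi,w)=\omega\Big(\frac\xi{w^{(a)}}\Big)^{\delta_a^b}\omega\Big(\frac{w^{(a-1)}}\xi\Big)^{\delta_{a-1}^b}
$$
Directly from these definitions, we have:
\begin{gather}
\gamma_a(\xi,w)=\gamma_a(\infty,w)+\frac{\alpha\delta_a^bw^{(a)}}{\xi-w^{(a)}}-\frac{\alpha\delta_{a-1}^bw^{(a-1)}}{\xi-w^{(a-1)}}\label{eqn:gamma 1}\\
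\gamma_a(z,w)\zeta\Big(\frac wz\Big)=\gamma_{a+1}(z,w)\zeta\Big(\frac zw\Big)\label{eqn:gamma 2}
\end{gather}
The shuffle product $R*R'$ of two color-symmetric rational functions is the sum of $R(z)R'(z')\prod\zeta(z/z')$ over all ways to divide the variables between $R$ and $R'$. By the main theorem of \cite{Tor}, the shuffle algebra $\CA^+$ is the algebra generated by the functions $e_{a,k}=z^k$ of one variable of color $a$. Let $\CA^-=(\CA^+)^{\mathrm{op}}$, and let $f_{a,k}\in\CA^-$ be $-q$ times the function $z^k$. We write $e_a(z)=\sum_ke_{a,k}z^{-k}$, and similarly for $f_a(z)$.

\subsection{}\label{sub:currents}
Let $\CT=\BF[\psi_1^{\pm1},\dots,\psi_n^{\pm1},c^{\pm1},\bc^{\pm1}]$, $\psi_{a+n}=c\psi_a$ and $\ph_a=\psi_{a+1}/\psi_a$. Then:
\begin{equation}\label{eqn:triangular}
\CA=\CA^+\otimes\CA^0\otimes\CA^-
\end{equation}
where $\CA^0$ has a $\CT$--basis of ordered monomials in Heisenberg generators $h_{i,m}$ ($1\leq i\leq n$, $m\neq0$), and $c,\bc$ are central. Consider the Cartan currents:
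$$
\ph_i^\pm(z)=\sum_d\ph^\pm_{i,d}z^{-d}=\ph_i^{\pm1}\exp\Big(\sum_{\pm m>0}h_{i,m}z^{-m}\Big)
$$
They factor uniquely as $\ph_a^\pm(z)=\psi^\pm_{a+1}(z)/\psi^\pm_a(z)$, where $\psi_a^\pm(z)$ has constant term $\psi_a^{\pm1}$ and $\psi_{a+n}^\pm(z)=c^{\pm1}\psi_a^\pm(t^nz)$. This defines $\ph^\pm_a(z)$ for all $a\in\BZ$. The relations between the factors of \eqref{eqn:triangular} are the following, where $1\leq i,j\leq n$:
\begin{align*}
e_b(w)\psi_a^+(\xi)&=\gamma_a(\xi,w)\psi_a^+(\xi)e_b(w)&\psi_a^+(\xi)f_b(w)&=\gamma_a(\xi,\bc w)f_b(w)\psi_a^+(\xi)\\
e_b(w)\psi_a^-(\xi)&=\gamma_a(\xi,\bc w)\psi_a^-(\xi)e_b(w)&\psi_a^-(\xi)f_b(w)&=\gamma_a(\xi,w)f_b(w)\psi_a^-(\xi)
\end{align*}
\begin{equation}\label{eqn:ef}
[e_{i,k},f_{j,l}]=\alpha\delta_i^j\big(\bc^{-l}\ph^+_{i,k+l}-\bc^{-k}\ph^-_{i,k+l}\big)
\end{equation}
In particular, $\CA$ is generated by $\CT$, the $e$'s and the $f$'s. Since $t$ and $q^2t$ are not roots of unity, an invertible $\BF[\bc^{\pm1}]$--linear substitution turns $h_{1,m},\dots,h_{n,m}$ into elements $b_{1,m},\dots,b_{n,m}$ such that:
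\begin{equation}\label{eqn:b}
[b_{i,m},e_{j,k}]=\delta_i^je_{j,k+m},\qquad[b_{i,m},f_{j,k}]=-\delta_i^j\bc^{|m|}f_{j,k+m}
\end{equation}
The relations are preserved by the anti-involution $\sigma$ which fixes the $\psi_a$ and sends:
$$
e_{a,k}\leftrightarrow f_{a,k},\qquad\bc\mapsto\bc^{-1},\qquad\psi_a^\pm(z)\mapsto\psi_a^\pm(\bc z)
$$

\subsection{}\label{sub:slopes}
The algebra $\CA$ is graded by $\BZ^n\times\BZ$, which records the number of variables of each color (negatively in $\CA^-$) and the homogeneous degree. If $y$ has degree $(k_1,\dots,k_n;k)$, its \underline{vector} is $(k_1+\dots+k_n,k)\in\Lambda$, and we set $K_y=\bc^k\prod_i\ph_i^{k_i}$. There is a topological coproduct for which $\psi_a,c,\bc$ are group-like and:
\begin{align*}
\Delta(e_a(z))&=e_a(z)\otimes1+\ph_a^+(z)\otimes e_a(z/\bc_1)\\
\Delta(f_a(z))&=1\otimes f_a(z)+f_a(z/\bc_2)\otimes\ph_a^-(z)
\end{align*}
where $\bc_1=\bc\otimes1$ and $\bc_2=1\otimes\bc$. For $\nu\in\BZ$, let $\Delta^{(\nu)}$ be $\Delta^{\mathrm{op}}$ if $\nu$ is even, and $\Delta$ if $\nu$ is odd. The vertical directions are $\theta_\nu=(\nu-\frac12)\pi$. For any direction $\theta$, let $\nu(\theta)$ be the integer $\nu$ such that $\theta_\nu<\theta\leq\theta_{\nu+1}$.

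If $\theta$ has slope $\mu\in\BQ$, let $\CH^\circ_\theta$ be the half $\CB_\mu^\pm\subset\CA^\pm$ whose vectors lie on the ray $\theta$. Its basic property is that for all $y\in\CH^\circ_\theta$:
\begin{equation}\label{eqn:slope}
\Delta(y)=\Delta_\theta(y)+\sum y'\otimes y''
\end{equation}
where the vectors of the $y'$ lie strictly above the line of slope $\mu$, and those of the $y''$ strictly below it. The leading term $\Delta_\theta(y)$, denoted by $\Delta_\mu(y)$ in \cite{PBW}, is a finite sum of tensors whose factors have vectors on the closed ray $\theta$. If $\theta$ is vertical, let $\CH^\circ_\theta$ be generated by the $h_{i,m}$ on the ray $\theta$, and let $\Delta_\theta=\Delta$. In all cases, for $y$ homogeneous of non-zero degree and $\nu=\nu(\theta)$:
\begin{equation}\label{eqn:extreme}
\Delta_\theta^{(\nu)}(y)=y\otimes K_y+\text{intermediate terms}+1\otimes y
\end{equation}
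The root generators of \cite{PBW} have no intermediate terms, and neither does any $y$ with a primitive vector. We extend $\Delta_\theta$ multiplicatively by $\Delta_\theta=\Delta$ on $\CT$, and define:
$$
\CH_\theta=\mathrm{span}\Big\{yK_y^{\nu(\theta)},\ y\in\CH_\theta^\circ\text{ homogeneous}\Big\}
$$
Root generators are transported to $\CH_\theta$ by this rescaling.

\subsection{}\label{sub:vector}
The \underline{support} of a $\Lambda\times\Lambda$ matrix $X$ is the set of $p'-p$ such that $X_{p,p'}\neq0$. For a closed interval $I$ of length $<\pi$, let $\CM_I$ consist of the matrices over $\CA$ supported in finitely many translates of the cone spanned by $I$. Each entry of a product in $\CM_I$ is a finite sum, so $\CM_I$ is an associative algebra. If $X$ is invariant under vertical translations, we encode it in the $\BZ\times\BZ$ matrix $X(\xi)$ with entries:
$$
X_{ij}(\xi)=\sum_{k\in\BZ}X_{(i,0),(j,k)}\xi^{-k}
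$$
The operation $X^\dagger_{ij}(\xi)=\sigma(X_{ji}(\xi))$ reverses products.

The vector representation (\cite{FJMM}) is given by $\rho(c)=\rho(\bc)=1$ and:
$$
\rho(\psi_b)_{aa}=q^{\delta_a^b},\quad\rho(\ph_b^\pm(z))_{aa}=\gamma_a(\xi,z),\quad
\rho(e_{b,k})_{a+1,a}=\rho(f_{b,k})_{a,a+1}=\alpha\delta_a^b(t^{a-b}\xi)^k
$$
where $z$ has color $b$, and all other entries vanish. Explicitly, if $R\in\CA^+$ has variables $z_i,\dots,z_{j-1}$ of colors $i,\dots,j-1$, then:
\begin{equation}\label{eqn:evaluation}
\rho(R)_{ji}=\rho(\sigma R)_{ij}=\frac{\alpha^{j-i}R}{\prod_{i\leq a<b<j}\zeta(z_b/z_a)}\Big|_{z_i=\dots=z_{j-1}=\xi}
\end{equation}
Finally, for $p=(a,m)\in\Lambda$ we set $\psi_p=\psi_a\bc^m$, and we write $\Psi=\diag(\psi_p)$.

\section{The statement and proof of Theorem \ref{thm:intro 1}}\label{sec:1}

We will attach to every direction a homomorphism from $\CA$ to matrices, and show that these homomorphisms are conjugate under the $L_I$.
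\begin{itemize}[leftmargin=*]
\item In Subsection \ref{sub:L}, we define and compute the matrices $L_I^{\pm1}$
\item In Subsection \ref{sub:Phi}, we construct the homomorphisms
\item In Subsection \ref{sub:values}, we evaluate them on $\CH_\theta$ and deduce Theorem \ref{thm:1}
\end{itemize}

\subsection{}\label{sub:L}
For $i<j$ and integers $m_i,\dots,m_j$, the function:
$$
T(m_i,\dots,m_j)=\sym\left[\frac{\prod_{a=i}^{j-1}z_a^{m_{a+1}-m_a}}{\prod_{a=i+1}^{j-1}\big(1-\frac{z_a}{z_{a-1}}\big)}\prod_{i\leq a<b<j}\zeta\Big(\frac{z_a}{z_b}\Big)\right]
$$
lies in $\CA^+$ (\cite{Tor}), where $z_a$ has color $a$. Lowering $m_a$ by 1 multiplies the numerator by $z_a/z_{a-1}$, so for $i<a<j$ we have:
\begin{equation}\label{eqn:break}
T(\dots,m_a,\dots)-T(\dots,m_a-1,\dots)=T(m_i,\dots,m_a)*T(m_a,\dots,m_j)
\end{equation}
Given $p=(i,m_i)$, $p'=(j,m_j)$ and a real function $F$, write $T_{p,p'}(F)$ for the element with $m_a=\lfloor F(a)\rfloor$ for $i<a<j$. Let $\ell_p^\kappa$ be the affine function of slope $\kappa$ whose graph passes through $p$.

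\begin{definition}\label{def:L}
We set $L_\theta=\Psi^{-\nu(\theta)}L_\theta^\circ\Psi^{\nu(\theta)}$, where $L^\circ_\theta$ is $2\pi$--periodic in $\theta$ and:
\begin{itemize}[leftmargin=*]
\item if $|\theta|<\frac\pi2$ has slope $\mu$, then $L^\circ_\theta-1$ is supported on the open ray $\theta$, with entries $-T_{p,p'}(\ell_p^\kappa)$ for $\kappa$ slightly smaller than $\mu$; moreover, $L^\circ_{\pi-\theta}=(L_\theta^\circ)^\dagger$
\item $L^\circ_{\pi/2}(\xi)=\diag(\psi_a^+(\xi)^{-1}\psi_a)$ and $L^\circ_{3\pi/2}(\xi)=\diag(\psi_a^-(\xi)\psi_a)$.
\end{itemize}
\end{definition}

If $\theta$ points to the left, the entries of $L_\theta^\circ-1$ are non-zero multiples of the elements $E^\mu_{-[i;j)}$ of \cite[Section 3]{PBW}, i.e.\ of the RTT generators whose ordered products form a basis of $\CB_\mu^-$. If $\theta$ points to the right, they are the images of such generators under $\sigma$, which sends $\CB^-_{\mu}$ onto $\CB^+_{-\mu}$. Thus the entries of $L_\theta-1$ are PBW generators of $\CH_\theta$.

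\begin{lemma}\label{lem:wedge}
Let $I\subset(-\frac\pi2,\frac\pi2)$ have length $<\pi$, and suppose that the direction of $p'-p=(d,k)$ lies in $I$. Choose $\kappa<\kappa'$, irrational or infinite, such that a fraction with denominator $\leq d$ lies in $(\kappa,\kappa')$ if and only if it lies in $\tan I$. Then:
$$
(L_I)_{p,p'}=-T_{p,p'}\big(\max(\ell_p^\kappa,\ell_{p'}^{\kappa'})\big),\qquad
(L_I^{-1})_{p,p'}=T_{p,p'}\big(\min(\ell_p^{\kappa'},\ell_{p'}^\kappa)\big)
$$
where a line of infinite slope is to be omitted.
\end{lemma}

Applying $\dagger$ gives the same formulas in the left half-plane. Hence every $L_I^{\pm1}$ is a product of at most three explicit matrices, one of them vertical.

\begin{proof}
Both sides stabilize as $\kappa\rightarrow-\infty$ or $\kappa'\rightarrow\infty$, so we may take $\kappa,\kappa'$ finite. Let $M_{\kappa\kappa'}$ and $\overline M_{\kappa\kappa'}$ be the matrices with 1's on the diagonal whose entries are given by the two right-hand sides, for all $p'-p$ which point right and have slope in $(\kappa,\kappa')$.

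Take an irrational $\lambda\in(\kappa,\kappa')$. Move a line $\ell$ of slope $\lambda$ downwards, starting from the lower of $\ell_p^\lambda$ and $\ell_{p'}^\lambda$, and follow the element:
$$
-T_{p,p'}\big(\max(\ell_p^\kappa,\ell,\ell_{p'}^{\kappa'})\big)
$$
It starts as $(M_{\kappa\lambda}+M_{\lambda\kappa'})_{p,p'}$ and ends as $(M_{\kappa\kappa'})_{p,p'}$. It changes only when $\ell$ crosses a lattice point $s$ between $p$ and $p'$ such that $s-p$ has slope in $(\kappa,\lambda)$ and $p'-s$ has slope in $(\lambda,\kappa')$. Such points are crossed one at a time. At that moment the function equals $\max(\ell_p^\kappa,\ell_s^\lambda)$ to the left of $s$, and $\max(\ell_s^\lambda,\ell_{p'}^{\kappa'})$ to the right. By \eqref{eqn:break}, the increment is $(M_{\kappa\lambda})_{p,s}(M_{\lambda\kappa'})_{s,p'}$. Therefore $M_{\kappa\kappa'}=M_{\kappa\lambda}M_{\lambda\kappa'}$. Subdividing $(\kappa,\kappa')$ until each piece contains one fraction with denominator $\leq d$ proves the first formula.

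For the second formula, move a line $\ell$ of slope $\kappa'$ from $\ell_p^{\kappa'}$ down to $\ell_{p'}^{\kappa'}$, and follow $T_{p,p'}(\min(\max(\ell_p^\kappa,\ell),\ell_{p'}^\kappa))$. Omitting the subscripts $\kappa\kappa'$, it starts as $\overline M_{p,p'}$ and ends as $-M_{p,p'}$. By \eqref{eqn:break}, it drops by $-M_{p,s}\overline M_{s,p'}$ at each lattice point $s$ inside the parallelogram cut out by the four lines. Hence $M\overline M=1$.
\end{proof}

\subsection{}\label{sub:Phi}
For $\nu\in\BZ$, consider the algebra homomorphisms:
$$
\Phi_\nu=\Psi^{-\nu}\big((\Id\otimes\rho)\Delta^{(\nu)}\big)\Psi^\nu:\CA\rightarrow\CM_{\{\theta_\nu\}},\qquad
\Phi'_\nu=L_{\theta_{\nu+1}}\Phi_{\nu+1}L_{\theta_{\nu+1}}^{-1}
$$
Write $\gamma(\xi,z)$ and $\ph^\pm(\xi)$ for the diagonal matrices with entries $\gamma_a(\xi,z)$ and $\ph_a^\pm(\xi)$. Note that $X\mapsto\diag(\bc^{-m})X\,\diag(\bc^m)$ is the substitution $\xi\mapsto\xi/\bc$. The formulas of Section \ref{sec:shuffle} then give:
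\begin{equation}\label{eqn:Phi}
\begin{aligned}
\Phi_0(e_b(z))&=e_b(z)\gamma(\xi,z)+\rho(e_b(z)),\quad\text{expanded in }|\xi|\ll|z|\\
\Phi'_0(e_b(z))&=e_b(z)\gamma(\xi,z)+\rho(e_b(z)),\quad\text{expanded in }|\xi|\gg|z|\\
\Phi_0(f_{b,k})&=f_{b,k}+\bc^k\ph^-(\bc\xi)\rho(f_{b,k})\\
\Phi'_0(f_{b,k})&=f_{b,k}+\bc^{-k}\ph^+(\xi)\rho(f_{b,k})
\end{aligned}
\end{equation}
The same computation on generators shows that:
\begin{equation}\label{eqn:dagger}
\Psi\Phi_1(\sigma y)\Psi^{-1}=\Phi_0'(y)^\dagger,\qquad\Psi\Phi_1'(\sigma y)\Psi^{-1}=\Phi_0(y)^\dagger
\end{equation}

\begin{proposition}\label{prop:key}
For every direction $\theta\in(\theta_\nu,\theta_{\nu+1})$ and every $y\in\CA$, we have:
\begin{equation}\label{eqn:key}
L_{(\theta_\nu,\theta]}^{-1}\Phi_\nu(y)L_{(\theta_\nu,\theta]}=L_{(\theta,\theta_{\nu+1})}\Phi'_\nu(y)L_{(\theta,\theta_{\nu+1})}^{-1}
\end{equation}
\end{proposition}

\begin{proof}
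The two sides are homomorphisms to $\CM_{[\theta_\nu,\theta]}$ and $\CM_{[\theta,\theta_{\nu+1}]}$, whose intersection is $\CM_{\{\theta\}}$. It therefore suffices to treat the generators of $\CA$. For a given $y$, it also suffices to treat a single $\theta$, because changing $\theta$ conjugates both sides by the same matrix. By periodicity and \eqref{eqn:dagger}, we may assume that $\nu=0$. The case $y\in\CT$ is clear, since $\psi_b\rho(\psi_b)$ commutes with every $L_\theta$.

Consider the automorphism of $\CA$ which fixes $\bc$ and sends:
$$
e_{a,k}\mapsto t^ae_{a,k+1},\qquad f_{a,k}\mapsto t^{-a}f_{a,k-1},\qquad\psi_a^\pm(z)\mapsto\bc^{\pm a}\psi_a^\pm(z)
$$
Let it act on matrices entrywise, followed by the diagonal conjugation which divides the $(a,a+1)$ entry by $t^a\xi$. This action commutes with \eqref{eqn:Phi}, and sends the $L_\theta$ of slope $\mu$ to that of slope $\mu+1$. So we are left with $y=e_{b,0}$ or $y=f_{b,0}$, and we choose $\theta=0$.

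Let $G(\xi)$ be the upper triangular matrix with 1's on the diagonal and:
$$
G_{ij}(\xi)=\sym\left[\frac{z_i}{\xi-z_i}\prod_{a=i+1}^{j-1}\frac{z_a}{z_{a-1}-z_a}\prod_{i\leq a<a'<j}\zeta\Big(\frac{z_a}{z_{a'}}\Big)\right]
$$
Let $G^\pm$ be its expansion in powers of $\xi^{\mp1}$. Lemma \ref{lem:wedge} says that $G^+=L_{(0,\pi/2)}^{-1}$ and $G^-=L_{(-\pi/2,0]}$, because in both cases all the intermediate $m_a$ equal $m_j-1$. Thus we must find a matrix $Y$ of finite support such that:
\begin{equation}\label{eqn:want}
\Phi_0'(y)G^+=G^+Y\qquad\text{and}\qquad\Phi_0(y)G^-=G^-Y
\end{equation}

\noindent\underline{The case $y=e_{b,0}$.} Let $w$ be the variable of $y$, and $Y=y\gamma(\infty,w)+\rho(y)$. By \eqref{eqn:Phi}, the equations \eqref{eqn:want} are the two expansions of one identity of rational functions:
\begin{equation}\label{eqn:rational}
\gamma_i(\xi,w)*G_{ij}(\xi)+\alpha\delta_{i-1}^bG_{i-1,j}(\xi)=G_{ij}(\xi)*\gamma_j(\infty,w)+\alpha\delta_j^bG_{i,j+1}(\xi)
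\end{equation}
This is trivial for $j<i$, and it is \eqref{eqn:gamma 1} for $j=i$. For $j>i$ we use induction on $j-i$. Given a color-symmetric function $X(\xi)$ in variables $x$, let $\langle X\rangle$ be the symmetrization of $\frac z{\xi-z}X(z)\prod_x\zeta(z/x)$, where $z$ is a new variable of color $i$. Then $G_{ij}=\langle G_{i+1,j}\rangle$, so the right-hand side of \eqref{eqn:rational} is obtained by applying $\langle\cdot\rangle$ to the right-hand side for $(i+1,j)$. By induction, it equals:
$$
\big\langle\gamma_{i+1}(\cdot,w)*G_{i+1,j}\big\rangle+\alpha\delta_i^b\langle G_{ij}\rangle
$$
We may assume that $b=i-1$ or $b=i$ if it is congruent to one of these numbers. In $G_{i-1,j}$ and in $\langle G_{ij}\rangle$, call the first variable $w$ and the second one $z$. Both sides of \eqref{eqn:rational} are then symmetrizations of expressions of the form:
$$
F\cdot\frac z{\xi-z}G_{i+1,j}(z)\prod_x\zeta\Big(\frac zx\Big)\zeta\Big(\frac wx\Big)
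$$
where $x$ runs over the variables of $G_{i+1,j}$. With $\Theta=\frac w{\xi-w}-\frac w{z-w}$, the factor $F$ is:
$$
\big(\gamma_i(\xi,w)+\alpha\delta_{i-1}^b\Theta\big)\zeta\Big(\frac wz\Big)\qquad\text{and}\qquad\gamma_{i+1}(z,w)\zeta\Big(\frac zw\Big)+\alpha\delta_i^b\Theta\,\zeta\Big(\frac wz\Big)
$$
on the left and on the right, respectively. These are equal by \eqref{eqn:gamma 1} and \eqref{eqn:gamma 2}.

\medskip
\noindent\underline{The case $y=f_{b,0}$.} For $R\in\CA^+$, single out a variable $x$ of color $b$, and let $\widetilde R=R/\prod_z\zeta(x/z)$, where $z$ runs over the other variables. Then:
\begin{equation}\label{eqn:ct}
[R,y]=\alpha\cdot\text{constant term in }x\text{ of }\Big(\ph_b^+(x)\widetilde R\big|_{x\rightarrow\infty}-\ph_b^-(\bc x)\widetilde R\big|_{x\rightarrow0}\Big)
\end{equation}
where the subscripts denote Laurent expansions. Indeed, for a product of $e$'s this follows from \eqref{eqn:ef} by moving the Cartan currents to the left.

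The coefficient of $\xi^{-k}$ in $G_{ij}^\pm$ is obtained by replacing $\frac{z_i}{\xi-z_i}$ with $\pm z_i^k$, where $k>0$ for $G^+$ and $k\leq0$ for $G^-$. Apply \eqref{eqn:ct} to this coefficient, and sort the terms according to the index $a\equiv b$ such that $x=z_a$. Let $\phi^+=\ph^+(\xi)$ and $\phi^-=\ph^-(\bc\xi)$.
\begin{itemize}[leftmargin=*]
\item If $i<a<j-1$, the factor $\frac x{z_{a-1}-x}\cdot\frac{z_{a+1}}{x-z_{a+1}}$ vanishes at $0$ and $\infty$, where the ratios of $\zeta$'s are finite. There is no contribution.
\item If $i<a=j-1$, the factor $\frac x{z_{a-1}-x}$ equals $0$ at $0$ and $-1$ at $\infty$. The contribution is $-\alpha G^\pm_{i,j-1}\ph_{j-1}$.
\item If $a=i$, the corresponding term of $\widetilde R$ is $\pm x^kG_{i+1,j}(x)$. Summing over $k$ gives $\alpha\phi_i^\pm G^\pm_{i+1,j}$, with an additional term $-\alpha\ph_i$ when $j=i+1$.
\end{itemize}
Altogether, $[G_{ij}^\pm,y]=\alpha\delta_i^b\phi^\pm_iG^\pm_{i+1,j}-\alpha\delta_{j-1}^bG^\pm_{i,j-1}\ph_{j-1}$. By \eqref{eqn:Phi}, this is precisely \eqref{eqn:want} for $Y=y+\diag(\ph_a)\rho(y)$.
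\end{proof}

Let $\Phi_{\theta+}(y)$ be the common value in \eqref{eqn:key}, and let $\Phi_{\theta_\nu+}=\Phi_\nu$. We define $\Phi_{\theta-}$ by the first of the following formulas:
\begin{equation}\label{eqn:transport}
\Phi_{\theta-}=L_\theta\Phi_{\theta+}L_\theta^{-1},\qquad\Phi_{\theta+}=L_{(\theta,\theta')}\Phi_{\theta'-}L_{(\theta,\theta')}^{-1}\quad\text{for }\theta<\theta'<\theta+\pi
\end{equation}
The second one follows from Proposition \ref{prop:key} if $(\theta,\theta')$ contains no vertical direction, and by composing two such formulas otherwise. Note that $\Phi_{(\theta+2\pi)\pm}=\Psi^{-2}\Phi_{\theta\pm}\Psi^2$.

\subsection{}\label{sub:values}
Let $y\in\CH_{\theta'}$ be homogeneous of non-zero degree, with $\psi_py=q^{\e_p}y\psi_p$. Let $\nu=\nu(\theta')$ and $D=\diag(q^{\e_p})=\rho(K_y)$. Consider the finite sums:
$$
Y^-=\Psi^{-\nu}(\Id\otimes\rho)\Delta_{\theta'}^{(\nu)}(y)\Psi^\nu,\qquad
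Y^+=\Psi^{-\nu-1}(\Id\otimes\rho)\Delta_{\theta'}^{(\nu+1)}(y)\Psi^{\nu+1}
$$
We have $\Psi^{-1}y\Psi=yD^{-1}$ and $\Psi^{-1}\rho(y)\Psi=K_y^{-1}\rho(y)$. Hence \eqref{eqn:extreme} implies that:
\begin{equation}\label{eqn:Y}
Y^\pm=yD^{\mp1}+\rho^\pm(y)
\end{equation}
where $\rho^\pm(y)$ is $\rho(y)$ plus the contribution of the intermediate terms. The matrix $\rho^\pm(y)$ is supported on the open ray $\theta'+\pi$, and is computed from $\Delta_{\theta'}(y)$ by \eqref{eqn:evaluation}. If $y$ is a root generator or has a primitive vector, then $\rho^\pm(y)=\rho(y)$.

\begin{lemma}\label{lem:values}
We have $\Phi_{\theta'\pm}(y)=Y^\pm$. Moreover, $\Phi_{(\theta'\pm\pi)\mp}(y)-yD^{\mp1}$ is supported on the open ray $\theta'+\pi$, and $\Phi_{(\theta'\pm\pi)\mp}(y)=Y^\pm$ if $\theta'$ is not vertical.
\end{lemma}

\begin{proof}
Suppose that $\theta'$ is not vertical. Call a matrix positive (negative) if it is supported in the open half-plane $(\theta',\theta'+\pi)$ (in the opposite one). By \eqref{eqn:slope}, the matrix $\Phi_\nu(y)-Y^-$ is negative and $\Phi_{\nu+1}(y)-Y^+$ is positive. By \eqref{eqn:transport}, it follows that $\Phi_{\theta'-}(y)-Y^-$ is negative and $\Phi_{\theta'+}(y)-Y^+$ is positive. But $\Phi_{\theta'-}(y)$ and $\Phi_{\theta'+}(y)$ are conjugate by $L_{\theta'}$, which is supported on the separating line, as are $Y^\pm$. So both differences vanish. The same argument applies at the direction $\theta'+\pi$ to $\Phi_{\nu+1},\Phi_{\nu+2}$, and at the direction $\theta'-\pi$ to $\Phi_{\nu-1},\Phi_\nu$.

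Suppose that $\theta'=\theta_{\nu+1}$. Then $\Phi_{\theta'+}(y)=Y^+$ and $\Phi_{(\theta'-\pi)+}(y)=Y^-$ by definition. Formula \eqref{eqn:Y} gives $Y^+=Y^-$ on the Heisenberg generators, hence on all of $\CH_{\theta'}$. The matrices $Y^+(\xi)$ and $L_{\theta'}(\xi)$ are diagonal with commuting entries, so $\Phi_{\theta'-}(y)=Y^-$. Finally, $\Phi_{(\theta'+\pi)-}(y)$ is the conjugate of $\Psi^{-2}Y^-\Psi^2$ by $L_{\theta'+\pi}$, so it has the required support and diagonal.
\end{proof}

\begin{theorem}\label{thm:1}
Let $x=(L_\theta)_{p,p'}$ for any $p'-p\neq0$ on the ray $\theta$, and let $y\in\CH_{\theta'}$ be any homogeneous element of non-zero degree. If $\theta<\theta'<\theta+\pi$, then:
\begin{equation}\label{eqn:main 1}
q^{\e_p}yx-q^{\e_{p'}}xy=\Big(L_{[\theta,\theta')}\,\rho^-(y)\,L_{(\theta,\theta')}^{-1}\Big)_{p,p'}
\end{equation}
If $\theta'<\theta<\theta'+\pi$, then:
\begin{equation}\label{eqn:main 2}
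q^{-\e_{p'}}xy-q^{-\e_p}yx=\Big(L_{(\theta',\theta)}^{-1}\,\rho^+(y)\,L_{(\theta',\theta]}\Big)_{p,p'}
\end{equation}
\end{theorem}

\begin{proof}
We now use the words positive and negative with respect to $\theta$. In the first case, \eqref{eqn:transport} and Lemma \ref{lem:values} give two expressions for the same matrix:
\begin{align*}
\Phi_{\theta-}(y)L_\theta&=L^{-1}_{(\theta'-\pi,\theta)}\Phi_{(\theta'-\pi)+}(y)L_{(\theta'-\pi,\theta)}L_\theta=yDL_\theta+\text{negative}\\
\Phi_{\theta-}(y)L_\theta&=L_{[\theta,\theta')}Y^-L_{(\theta,\theta')}^{-1}=L_\theta yD+L_{[\theta,\theta')}\rho^-(y)L_{(\theta,\theta')}^{-1}+\text{positive}
\end{align*}
Positive and negative matrices have no $(p,p')$ entry, so \eqref{eqn:main 1} follows. In the second case, we likewise have:
\begin{align*}
L_\theta\Phi_{\theta+}(y)&=L_\theta L_{(\theta,\theta'+\pi)}\Phi_{(\theta'+\pi)-}(y)L^{-1}_{(\theta,\theta'+\pi)}=L_\theta yD^{-1}+\text{positive}\\
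L_\theta\Phi_{\theta+}(y)&=L^{-1}_{(\theta',\theta)}Y^+L_{(\theta',\theta]}=yD^{-1}L_\theta+L^{-1}_{(\theta',\theta)}\rho^+(y)L_{(\theta',\theta]}+\text{negative}
\end{align*}
which implies \eqref{eqn:main 2}.
\end{proof}

For example, $x=-e_{i,0}$ and $y=e_{i,k}$ with $k>0$ give the familiar relation:
$$
q^{-1}e_{i,k}e_{i,0}-qe_{i,0}e_{i,k}=\alpha\sum_{0<l<k}e_{i,l}e_{i,k-l}
$$

\section{The statement and proof of Theorem \ref{thm:intro 2}}\label{sec:2}

We now specialize to determinant 1, and show that no information is lost.
\begin{itemize}[leftmargin=*]
\item In Subsection \ref{sub:statement}, we give the presentation
\item In Subsection \ref{sub:hold}, we show that its relations hold in $\CA$
\item In Subsection \ref{sub:criterion}, we prove a criterion for a map onto $\CA$ to be injective
\item In Subsections \ref{sub:verify} and \ref{sub:finite}, we apply this criterion twice
\end{itemize}

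\subsection{}\label{sub:statement}
Let $\Lambda_0=n\BZ\times\BZ$, and let $\delta_p^r$ be 1 if $p-r\in\Lambda_0$ and 0 otherwise. From now on, a primitive vector $v=(v_1,v_2)$ comes with a choice of argument $\theta(v)\in\BR$, and $v[k]$ denotes $(-1)^kv$ with argument $\theta(v)+k\pi$. We call $(u,v)$ \underline{unimodular} if $\det(u,v)=1$ and $0<\theta(v)-\theta(u)<\pi$, and we then take the argument of $u+v$ between those of $u$ and $v$. The element:
\begin{equation}\label{eqn:x}
x_p^v=\chi(p,v)\big(L_{\theta(v)}\big)_{p,p+v},\qquad\text{where }\chi(p,v)=\tau^{v_2(2p_1+v_1-1)}
\end{equation}
only depends on the class of $p$ in $\Lambda/\Lambda_0=\BZ/n\BZ$. Let $\tau_v=q\tau$ if $v\in\Lambda_0$ and $\tau_v=\tau$ otherwise, and write:
$$
\lb x_r^v,x_p^u\rb=q^{\delta_{r+v}^p-\delta_r^p}x_r^vx_p^u-q^{\delta_{r+v}^{p+u}-\delta_r^{p+u}}x_p^ux_r^v
$$

\begin{theorem}\label{thm:2}
Let $\CC$ be the algebra generated by $\CT$ and by symbols $x_p^v$, for $p\in\Lambda/\Lambda_0$ and $v$ primitive, modulo the relations:
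\begin{align}
&\psi_sx_p^v=q^{\delta_{p+v}^s-\delta_p^s}x_p^v\psi_s,\qquad x_p^{v[2]}=\psi_p^{-2}x_p^v\psi_{p+v}^2\label{eqn:r1}\\
&\lb x_r^v,x_p^u\rb=\alpha\big(\delta_{r+v}^p\tau_v^{-1}x_r^{u+v}-\delta_{p+u}^r\tau_vx_p^{u+v}\big)&&\text{for }(u,v)\text{ unimodular}\label{eqn:r2}\\
&\lb x_r^{v[1]},x_p^v\rb=\alpha\delta_{p+v}^r\big(\psi_p^2\psi_{p+v}^{-2}-1\big)&&\text{for }v\notin\Lambda_0\label{eqn:r3}
\end{align}
Then \eqref{eqn:x} defines an isomorphism $\Upsilon:\CC\rightarrow\CA$. For $N$ large, the same holds for the algebra $\CC_N$ defined by the generators with $|v_1|,|v_2|\leq N$ and the relations which only involve these generators.
\end{theorem}

\subsection{}\label{sub:hold}
Relations \eqref{eqn:r1} hold in $\CA$ by construction. Suppose that $v\notin\Lambda_0$. The formulas of Subsection \ref{sub:vector} show that $\rho(x_p^v)_{s+v,s}$ vanishes unless $s\equiv p$, and is multiplied by $t^{nv_2}$ under $s\mapsto s+(n,0)$. Therefore:
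$$
\rho(x_p^v)_{s+v,s}=-\alpha\,m_p^v\,\delta_s^p\,\chi(s,v)
$$
for certain scalars $m_p^v$ which do not depend on the choice of $\theta(v)$. If $|v_1|=1$, then $m_p^v=1$ by inspection.

Let $(u,v)$ be unimodular, and let $Z=\alpha(\delta_{r+v}^p\tau^{-1}x_r^{u+v}-\delta^r_{p+u}\tau x_p^{u+v})$. The only lattice points of the parallelogram spanned by $u,v$ are its vertices. So only two terms survive in \eqref{eqn:main 1} or \eqref{eqn:main 2}, namely those where one of the outer factors is 1 and the other has vector $u+v$. Since $\chi(p,u)\chi(p+u,v)=\tau^{\det(u,v)}\chi(p,u+v)$, formula \eqref{eqn:main 1} with $y=x_r^v$ and formula \eqref{eqn:main 2} with $y=x_p^u$ become:
\begin{align*}
\lb x_r^v,x_p^u\rb&=m_r^vZ&&\text{if }v\notin\Lambda_0\\
q^{\delta_p^r-\delta_{p+u}^{r+v}}\lb x_r^v,x_p^u\rb&=m_p^uZ&&\text{if }u\notin\Lambda_0
\end{align*}
If $u,v\notin\Lambda_0$ and $r=p+u$, the left-hand sides agree, and $Z\neq0$ because PBW generators are linearly independent. Hence $m_{p+u}^v=m_p^u$. Now $\Lambda_0$ never contains both members of a unimodular pair, and every primitive vector with $|v_1|>1$ is the sum of a unimodular pair whose first coordinates are smaller in absolute value. By induction, all the $m_p^v$ equal 1. The first displayed formula is now \eqref{eqn:r2} for $v\notin\Lambda_0$, and the second one is \eqref{eqn:r2} for $v\in\Lambda_0$.

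To prove \eqref{eqn:r3}, let $\theta=\theta(v)$ and $y=x_r^{v[1]}$. Lemma \ref{lem:values} gives:
$$
\Phi_{\theta+}(y)=yD+\rho(y),\qquad\Phi_{\theta-}(y)=\Psi^2Y^+\Psi^{-2}=yD+K_y^2\rho(y)
$$
The $(p,p+v)$ entry of $\Phi_{\theta-}(y)L_\theta=L_\theta\Phi_{\theta+}(y)$, multiplied by $\chi(p,v)$, is \eqref{eqn:r3}. Thus the homomorphism $\Upsilon$ exists.

\subsection{}\label{sub:criterion}
From now on $1\leq i,j\leq n$. We will use the twisted derivations:
$$
\partial_{i,r}(x)=xe_{i,r}-e_{i,r}\ph_ix\ph_i^{-1}
$$

\begin{proposition}\label{prop:criterion}
Let $\DD$ be a $\BZ^n\times\BZ$--graded algebra generated by $\CT$ and by elements $e_{i,k},f_{i,k}$, with a graded homomorphism $\DD\rightarrow\CA$ which sends these to their namesakes. This homomorphism is an isomorphism if:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $\CT$ commutes past the $e$'s and $f$'s as it does in $\CA$
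\item the $b_{i,\pm1}$ have homogeneous lifts to $\DD$ which satisfy \eqref{eqn:b}
\item \eqref{eqn:ef} holds for $|k+l|\leq1$, with its right-hand side expressed through $\CT$ and the $b_{i,\pm1}$ as in $\CA$
\item all quadratic relations in $\CA$ among the $e$'s, or among the $f$'s, hold in $\DD$
\item the relations $\partial_{i,r}^3(b_{j,1})=\partial_{i,r}^3(e_{j,r+1})=0$ and their images under $\sigma$ hold in $\DD$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (ii) and (iii), we have $[e_{i,k},f_{j,l}]=0$ for $i\neq j$ and all $k,l$.

\medskip
\noindent\underline{Step 1: the Cartan currents.} Fix $i$ and drop it from the notation. In $\DD$, let $\phi_0=\ph_i$ and $\phi_d=\alpha^{-1}[e_d,f_0]$ for $d>0$, and let $\phi(z)=\sum_{d\geq0}\phi_dz^{-d}$. Let $g=\gamma_i/\gamma_{i+1}$. We will prove by induction on $m\geq1$ that:
\begin{gather}
[e_k,f_l]=\alpha\bc^{-l}\phi_{k+l}\qquad\text{for }1\leq k+l\leq m\label{eqn:ind 1}\\
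\phi(z)e_j(w)=g(z,w)e_j(w)\phi(z),\quad f_j(w)\phi(z)=g(z,\bc w)\phi(z)f_j(w)\label{eqn:ind 2}
\end{gather}
where \eqref{eqn:ind 2} is taken modulo $z^{-m-1}$, for every color $j$. The case $m=1$ is (i)--(iii).

Assume the claim for $m$, and define $h_d\in\DD$ by $\sum_{d>0}dh_dz^{-d}=-z\phi(z)^{-1}\phi'(z)$. Then $h_d-\phi_0^{-1}\phi_d$ is a non-commutative polynomial in $\phi_0^{-1},\phi_1,\dots,\phi_{d-1}$. Differentiating \eqref{eqn:ind 2} shows that for $d\leq m$:
$$
[h_d,e_k]=\kappa_de_{k+d},\qquad[h_d,f_l]=-\kappa_d\bc^df_{l+d},\qquad\text{where }\kappa_d=\frac{q^{2d}-q^{-2d}}d
$$
Let $W_l=\bc^l[e_{m+1-l},f_l]$ and $C=\alpha\phi_0[h_1,h_m]$. Applying $\ad\,h_1$ to \eqref{eqn:ind 1} gives $[h_1,\phi_d]=0$ for $d<m$, and then $\kappa_1(W_l-W_{l+1})=C$ for all $l$. Applying $\ad\,h_m$ to $[e_1,f_0]=\alpha\phi_0h_1$ gives $\kappa_m(W_0-W_m)=-C$. Hence $(\kappa_1+m\kappa_m)C=0$, so $C=0$. Thus all the $W_l$ are equal, which is \eqref{eqn:ind 1} for $m+1$.

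For $w$ of color $j$, write $g(z,w)=Q/P$ with $P,Q$ coprime and homogeneous of degree at most 2. By (iv), we have:
$$
P(z,w)e_i(z)e_j(w)=Q(z,w)e_j(w)e_i(z)
$$
If $j\neq i$, take the coefficient in $z$ whose highest mode of color $i$ is $e_{m+1}$, and commute it with $f_0$. If $j=i$, take the coefficient which involves $e_k,e_{k+1},e_{k+m},e_{k+m+1}$, and commute it with $f_{-k}$. In both cases we obtain the coefficient of $P\phi(z)e_j(w)-Qe_j(w)\phi(z)$ whose highest mode is $\phi_{m+1}$. The remaining terms only involve $\phi_0^{\pm1}$ and $\phi_1$, and they cancel by (i) and the case $m=1$. As $P(z,0)\neq0$, this proves the first half of \eqref{eqn:ind 2} for $m+1$. The second half follows by exchanging the roles of $e$ and $f$. The same induction over $k+l\leq-1$ produces the negative current.

\medskip
\noindent\underline{Step 2: the triangular decomposition.} By Step 1, the algebra $\DD$ contains series $\ph_i^\pm(z)$ which satisfy \eqref{eqn:ef} and commute with the $e$'s and $f$'s as in $\CA$. Their non-constant coefficients are commutators of $e$'s and $f$'s. So the commutators of the $h_{i,m}$ with these series, and hence with each other, are also the same as in $\CA$. It follows that the subalgebra $\DD^0$ generated by $\CT$ and the $h_{i,m}$ maps isomorphically onto $\CA^0$, that \eqref{eqn:b} holds for all $m$, and that $\DD=\DD^+\DD^0\DD^-$, where $\DD^+$ and $\DD^-$ are generated by the $e$'s and the $f$'s. By \eqref{eqn:triangular} and the symmetry of the hypotheses under $\sigma$, it remains to show that $\DD^+\rightarrow\CA^+$ is injective.

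\medskip
\noindent\underline{Step 3: injectivity.} Suppose that $\eta\neq0$ is a homogeneous element of the kernel, of degree $(k_1,\dots,k_n;k)$ with $k_1+\dots+k_n$ minimal. Any commutator $[\eta,f_{i,l}]$ lies in $\DD^+\DD^0$ and involves fewer $e$'s, so it vanishes by minimality and \eqref{eqn:triangular}.

Fix $i$, and choose $r$ smaller than all the modes which occur in an expression of $\eta$. By (ii), $\eta$ lies in the subalgebra generated by the $b_{j,1}$ and $e_{j,r+1}$. By (v) and the twisted Leibniz rule, $\eta_N=\partial_{i,r}^N(\eta)$ vanishes for large $N$. Let $K=\ph_i\bc^r$ and $\lambda_i=2k_i-k_{i-1}-k_{i+1}$. We have $[e_{i,r},f_{i,-r}]=\alpha(K-K^{-1})$ and $K\eta=q^{\lambda_i}\eta K$, so induction on $N$ gives:
$$
[\eta_N,f_{i,-r}]=\alpha\big(1+q^2+\dots+q^{2N-2}\big)\big(1-q^{2(\lambda_i+N-1)}\big)\eta_{N-1}K
$$
If $\lambda_i>0$, descending induction yields $\eta=0$. Since $\sum_i\lambda_i=0$, we conclude that all the $\lambda_i$ vanish, so $k_1=\dots=k_n>0$. The same descent now yields $\eta_1=0$.

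Thus $\eta$ commutes with all the $f$'s and with $e_{1,r},\dots,e_{n,r}$. By \eqref{eqn:ef}, it commutes with all the $b_{1,m}$. Identify a word in the $e$'s with a monomial, in which each letter $e_{j,k}$ contributes the $k$--th power of its own variable. Then $\ad\,b_{1,m}$ is multiplication by the $m$--th power sum in the $k_1$ variables of color 1. The product of these variables, and its inverse, are polynomials without constant term in the power sums. Hence $\eta=0$, a contradiction.
\end{proof}

\subsection{}\label{sub:verify}
Let us apply Proposition \ref{prop:criterion} to $\CC$, whose relations are homogeneous. Unless stated otherwise, arguments are taken in $(-\frac\pi2,\frac{3\pi}2]$. In accordance with \eqref{eqn:x}, set:
$$
e_{i,k}=-t^{-ik}x_i^{(1,k)},\qquad f_{i,k}=-t^{-ik}\psi_{i+1}x_{i+1}^{(-1,k)}\psi_i^{-1}\bc^{-k}
$$

\noindent\underline{Generation.} Take $r=p+u$ in \eqref{eqn:r2}. If $u+v\notin\Lambda_0$, the right-hand side is a non-zero multiple of $x_p^{u+v}$. If $u+v\in\Lambda_0$, it is $\alpha(\tau^{-1}x_{p+u}^{u+v}-\tau x_p^{u+v})$, and these elements span all the $x_p^{u+v}$ because $\tau$ is not a root of unity. So the $x^{u+v}$ always lie in the subalgebra generated by the $x^u$ and $x^v$. By induction on $|v_1|$, and by writing $(0,\pm1)=(1,0)+(-1,\pm1)$, we see that $\CT$, the $e$'s and the $f$'s generate $\CC$.

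\medskip
\noindent\underline{Conditions (i)--(iii).} Condition (i) is \eqref{eqn:r1}. By \eqref{eqn:r1} and \eqref{eqn:r2}, the commutator of $x_s^{(0,\pm1)}$ with $e_{j,k}$ or $f_{j,k}$ is an $\BF[\bc^{\pm1}]$--multiple of $e_{j,k\pm1}$ or $f_{j,k\pm1}$. Applying $\Upsilon$ shows that the coefficient is the same as in $\CA$. Since $b_{i,\pm1}$ is an $\BF[\bc^{\pm1}]$--linear combination of the $x_s^{(0,\pm1)}$ in $\CA$, we obtain (ii). Next, move the $\psi$'s to the outside in \eqref{eqn:r2} or \eqref{eqn:r3} for the vectors $(1,k)$ and $(-1,l)$, where $|k+l|\leq1$. The result expresses $[e_{i,k},f_{j,l}]$ as a $\CT$--linear combination of 1 and the $x_s^{(0,\pm1)}$. As $\Upsilon$ is injective on such combinations, we obtain (iii).

The relations \eqref{eqn:r2} are preserved by the substitution $x_p^v\mapsto\psi_px_p^v\psi_{p+v}^{-1}$. They are also preserved if one reverses all products and replaces $x_p^v$ by $x_{p+v}^{\bar v}$, where $\bar v=(-v_1,v_2)$ has argument $\pi-\theta(v)$. Together, these two operations turn $e_{i,k}$ into $f_{i,k}$. So we only need to derive (iv) and (v) for the $e$'s.

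\medskip
\noindent\underline{Condition (v).} Let $u=(1,r)$. The element $\partial_{i,r}(x_s^v)$ is proportional to $\lb x_s^v,x_i^u\rb$, so $\partial_{i,r}$ preserves the span of the $x_s^v$ with $(u,v)$ unimodular. This span contains $b_{j,1}$ and $e_{j,r+1}$. Its $\ph_i$--weights lie between $q^{-2}$ and $q^2$, and $\partial_{i,r}$ multiplies the weight by $q^2$. Hence $\partial_{i,r}^3$ vanishes on it.

\medskip
\noindent\underline{Condition (iv).} For equal colors, identify $e_{i,k}e_{i,l}$ with $z^kw^l$. The relations in $\CA^+$ are the products of $qw-q^{-1}z$ with symmetric Laurent polynomials. Relation \eqref{eqn:r2} for $(1,k),(1,k+1)$ gives the product with $(zw)^k$, and $\ad\,b_{i,1}$ multiplies by $z+w$. So all these relations hold in $\CC$.

For $i\neq j$, identify a linear combination of the words $e_{i,k}e_{j,l}$ and $e_{j,l}e_{i,k}$ with a pair of Laurent polynomials in $z,w$. The relations in $\CA^+$ are the multiples of $(P,-Q)$, with $P,Q$ as in Step 1 above. The operators $\ad\,b_{i,\pm1}$ and $\ad\,b_{j,\pm1}$ multiply by $z^{\pm1}$ and $w^{\pm1}$, so it suffices to obtain one monomial multiple of $(P,-Q)$. Consider \eqref{eqn:r2} for the vectors $(1,0),(1,1)$. If $i,j$ are not adjacent mod $n$, it reads $[e_{j,1},e_{i,0}]=0$, as required. If $j\equiv i+1$ and $n>2$, it shows that:
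$$
e_{j,1}e_{i,0}-q^{-1}e_{i,0}e_{j,1}\qquad\text{and}\qquad qe_{i,1}e_{j,0}-e_{j,0}e_{i,1}
$$
are both multiples of $x_i^{(2,1)}$. This gives a non-zero relation whose two polynomials are linear forms. As $P,Q$ are linear forms, it is proportional to $(P,-Q)$.

It remains to treat $n=2$ and $(i,j)=(1,2)$, when $P$ and $Q$ are quadratic and involve both $z^2$ and $w^2$. Write $e_k=e_{1,k}$ and $e'_k=e_{2,k}$. By \eqref{eqn:r2}, the elements:
$$
A=qe'_1e_0-q^{-1}e_0e'_1\qquad\text{and}\qquad B=qe_1e'_0-q^{-1}e'_0e_1
$$
are non-zero multiples of $\tau^{-1}x_2^{(2,1)}-\tau x_1^{(2,1)}$ and $\tau^{-1}x_1^{(2,1)}-\tau x_2^{(2,1)}$. By \eqref{eqn:r2} for $(1,0),(2,1)$, both $[A,e_0]$ and $[B,e_0]$ are multiples of $x_1^{(3,1)}$, and the first coefficient is a non-zero multiple of $q+q^{-1}$. So $[B+\lambda A,e_0]=0$ for some $\lambda\in\BF$. Commute this relation with $f_{1,-1}$, and move the Cartan elements to the left. This only uses (i)--(iii), and gives:
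$$
\bc\ph_1R_1+\ph_1^{-1}h_{1,-1}R_2+\bc^{-1}\ph_1^{-1}R_3=0
$$
Here $R_1,R_2,R_3$ are $\BF$--linear combinations of words in $e_k$ and $e'_l$, where $(k,l)$ lies in:
$$
\{(0,0)\},\qquad\{(1,0),(0,1)\},\qquad\{(1,-1),(0,0),(-1,1)\}
$$
respectively. Each of them vanishes in $\CA$ by \eqref{eqn:triangular}, so it is a multiple of $(P,-Q)$. In view of these ranges of modes, $R_1$ and $R_2$ are identically zero, and $R_3$ is a scalar multiple of $(zw)^{-1}(P,-Q)$. The word $e_1e'_{-1}$ in $R_3$ can only come from the word $e_1e'_0e_0$. Its coefficient is non-zero, because $[h_{1,-1},e'_0]=\alpha(q+q^{-1}t^{-2})\bc^{-1}e'_{-1}$. So $R_3=0$ is the required relation in $\CC$.

This completes the proof that $\Upsilon$ is an isomorphism.

\subsection{}\label{sub:finite}
For the last claim of Theorem \ref{thm:2}, we first check that $\CA$ is finitely presented. Take as generators $\CT$, $e_{i,0}$, $f_{i,0}$ and the $b_{i,m}$ with $0<|m|\leq4$, and define the other $e$'s and $f$'s by iterating $\ad\,b_{i,\pm1}$. Impose the following finitely many relations of $\CA$:
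\begin{itemize}[leftmargin=*]
\item the commutation relations with $\CT$, the commutators of the $b$'s (which are central), and expressions for the $b$'s in terms of $\CT$, the $e$'s and the $f$'s.
\item relations \eqref{eqn:b} for $|k|\leq1$. They imply \eqref{eqn:b} for all $k$, because the operators $\ad\,b_{i,m}$ commute.
\item relations \eqref{eqn:ef} for $|k+l|\leq1$ and $k\in\{0,1\}$. They imply (iii). This is clear from \eqref{eqn:b} if $i\neq j$. If $i=j$, then $\ad\,b_{i,1}\,\ad\,b_{i,-1}$ kills the right-hand side of \eqref{eqn:ef}, and sends its left-hand side to:
$$
(1+\bc^2)[e_{i,k},f_{i,l}]-\bc[e_{i,k+1},f_{i,l-1}]-\bc[e_{i,k-1},f_{i,l+1}]
$$
so one may proceed by induction on $k$ in both directions.
\item generators, as modules over the operators $\ad\,b_{i,m}$, of the spaces of relations of length $\leq4$ among the $e$'s and among the $f$'s. Finitely many suffice, because Laurent polynomials in at most 4 variables form a finite module over the Noetherian ring generated by the power sums of degrees $\pm1,\dots,\pm4$.
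\end{itemize}
The resulting algebra satisfies (i)--(v), so it is $\CA$ by Proposition \ref{prop:criterion}.

A primitive vector off the axes is the sum of a unimodular pair in the same closed quadrant. So the generation argument of Subsection \ref{sub:verify} shows that all the maps $\CC_1\rightarrow\CC_N$ are surjective. Since $\CC_1$ is finitely generated and $\CA$ is finitely presented, the kernel of $\CC_1\rightarrow\CA\cong\varinjlim\CC_N$ is a finitely generated ideal. It therefore vanishes in $\CC_N$ for large $N$, which concludes the proof of Theorem \ref{thm:2}. \qed

\begin{corollary}\label{cor:symmetry}
Let $\Gamma\subset SL_2(\BZ)$ be the stabilizer of $\Lambda_0$. Its preimage in the universal cover of $SL_2(\BR)$ acts on $\UU$ by $g(x_p^v)=x_{gp}^{gv}$ and $g(\psi_p)=\psi_{gp}$.
\end{corollary}

\begin{proof}
The algebra $\CT$ is generated by the commuting invertible elements $\psi_p$, subject to $\psi_{p+\lambda}/\psi_p$ being independent of $p$ for each $\lambda\in\Lambda_0$. These relations and \eqref{eqn:r1}--\eqref{eqn:r3} only refer to $\Lambda_0$, to unimodular pairs and to the shift $v\mapsto v[1]$.
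\end{proof}

\begin{remark}\label{rem:n=1}
The hypothesis $n>1$ is necessary. In the elliptic Hall algebra with trivial central charges (\cite{BS}), the relations for primitive vectors which have determinant 1 or are opposite can be written as $[P_u,P_v]=P_{u+v}$ and $[P_v,P_{-v}]=0$. They generate an ideal defined over $\BQ$. However, the space of quadratic relations among the $P_{(1,k)}$ depends on the parameters (\cite{S}).
\end{remark}

\section{Index of notations}\label{sec:index}

\noindent $\alpha$, $\tau$, $t$, $\zeta$, $\gamma_a$, $e_{a,k}$, $f_{a,k}$ \hfill Subsection \ref{sub:zeta}

\noindent $\CT$, $\ph_a^\pm$, $\psi_a^\pm$, $h_{i,m}$, $b_{i,m}$, $\sigma$ \hfill Subsection \ref{sub:currents}

\noindent $K_y$, $\theta_\nu$, $\nu(\theta)$, $\Delta^{(\nu)}$, $\Delta_\theta$, $\CH_\theta$ \hfill Subsection \ref{sub:slopes}

\noindent $\CM_I$, $\dagger$, $\rho$, $\psi_p$, $\Psi$ \hfill Subsection \ref{sub:vector}

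\noindent $T_{p,p'}$, $L_\theta$ \hfill Subsection \ref{sub:L}, Definition \ref{def:L}

\noindent $\Phi_\nu$, $\Phi'_\nu$, $\Phi_{\theta\pm}$ \hfill Subsection \ref{sub:Phi}, \eqref{eqn:transport}

\noindent $\e_p$, $D$, $Y^\pm$, $\rho^\pm$ \hfill Subsection \ref{sub:values}

\noindent $\Lambda_0$, $v[k]$, $x_p^v$, $\tau_v$, $\lb\cdot,\cdot\rb$ \hfill Subsection \ref{sub:statement}

\end{document}
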